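\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\lk}{\ell k}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\df}[1]{{\bf #1}}

\begin{document}

\title{Closed flowlines which force all knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complement of the unknot in $S^3$ fibres over the circle with disc fibres. We show that a flow transverse to these discs has closed orbits of every knot and link type as soon as it has one, two or three closed orbits satisfying an elementary condition. For instance, it is enough that some closed orbit have linking number zero with an orbit of period one without being split from it. We deduce that the high powers of a pseudo-Anosov braid force all knots and links if and only if the braid is conjugate to neither a positive nor a negative braid. We also show that a generic annulus map satisfying the hypotheses of the Poincar\'e--Birkhoff theorem has periodic orbits of every knot and link type.
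\end{abstract}

\section{Introduction}
\label{sec_intro}

This paper is about what causes a flow transverse to a fibration to contain every knot.

Birman and Williams \cite{BW} asked which knot types must occur as closed orbits of such a flow. Ghrist \cite{G} found that for the fibration of the figure-eight knot the answer is all of them. Ghrist and Kin \cite{GK} proved the same for a large family of symmetric fibred links, and asked whether a pseudo-Anosov monodromy is always enough. Their examples are branched covers of a more basic fibration, that of the complement of a closed braid and its axis by punctured discs.

Flows transverse to discs, that is, suspensions of maps of the plane, have also been studied directly. Kin \cite{Kin} showed that a disc diffeomorphism with a transverse homoclinic point has an iterate with a suspension containing all links, provided one may choose the twisting of the suspension. Hirasawa and Kin \cite{HK} compared positivity and universality for horseshoe-like maps. Collins \cite{Col} found a homoclinic trellis which implies all links; see also \cite{GHS,GY}. These results rest on recognizing a particular template in the dynamics. We give conditions which involve only the braid type of a few closed orbits, and which apply to every flow, with its given twisting.

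Let $A\subset S^3$ be an unknot and fibre $S^3-A$ by discs. By a \df{transverse flow} we mean a flow on $S^3-A$ which carries discs to discs, going round $A$ once in unit time. No smoothness is assumed. Closed orbits are closed braids with axis $A$, and the \df{period} of an orbit is its number of strands.

\begin{dfn}
A transverse flow is \df{universal} if every oriented link type is represented by a union of its closed orbits. A braid is \df{universally forcing} if every transverse flow which contains its closure as a union of closed orbits is universal.
\end{dfn}

\noindent
{\bf Main Theorem:} A transverse flow is universal if it has any one of the following.
\begin{enumerate}
\item[(a)] A closed orbit of period at least two whose braid has fractional Dehn twist coefficient zero.
\item[(b)] A closed orbit $x$ of period one and a closed orbit $O$ such that $\lk(x,O)=0$ but the link $x\cup O$ is not split.
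\item[(c)] A closed orbit $x$ of period one and closed orbits $O_\pm$ of periods $n_\pm$, such that the numbers $l_\pm=\lk(x,O_\pm)$ satisfy
\[
l_-<0<l_+,\qquad \lk(O_+,O_-)\notin\{n_+l_-,\ n_-l_+\}.
\]
\end{enumerate}

Thus a Whitehead link with a component of period one implies all links, much as period three implies all periods on the interval. The last condition in (c) only excludes the case in which $O_+$ and $O_-$ lie in concentric shells about $x$. Two consequences follow. The first answers the analogue for braids of the question of Ghrist and Kin, up to taking powers.

\medskip\noindent
{\bf Corollary A:} For a pseudo-Anosov braid $b$ the following are equivalent.
\begin{enumerate}
\item Some power $b^m$, $m\geq1$, is universally forcing.
\item All sufficiently high powers of $b$ are universally forcing.
\item $b$ is conjugate to neither a positive braid nor a negative braid.
\end{enumerate}

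For the second, regard an annulus as lying in the plane, so that an isotopy of it suspends to a flow in $S^3$.

\medskip\noindent
{\bf Corollary B:} Let $f$ be an area-preserving homeomorphism of the closed annulus, with an isotopy from the identity under which the boundary circles have rotation numbers of opposite signs. Suppose that $f$ has finitely many fixed points, and that only countably many interior orbits tend, in each time direction, to a fixed point or a boundary circle. Then the suspension of $f$ has closed orbits of every knot and link type. The two suppositions hold for a $C^\infty$-generic $f$.
\medskip

The proof has two parts, and neither uses a template. When the twist coefficient vanishes, orbits passing close to $A$ wind round it in helices of either handedness, and two such helices suffice to build every link. In the other cases we use the forcing theory of Le Calvez and Tal \cite{LT1,LT2} to find new closed orbits whose twist coefficient does vanish.

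We collect the tools in \S\ref{sec_back}. The two parts of the proof occupy \S\ref{sec_helix} and \S\ref{sec_walks}, and the statements above are deduced in \S\ref{sec_main}. In \S\ref{sec_conc} we discuss what remains, including fibrations by Seifert surfaces, which we do not classify.

\section{Background}
\label{sec_back}

\subsection{Braids and isotopy stability}

Identify $S^3-A$ with $\C\times\R/\Z$ so that the circles $\{z\}\times\R/\Z$ are pairwise unlinked. A transverse flow is then the suspension of an isotopy of $\C$ from the identity to a homeomorphism $f$. We extend $f$ to $S^2=\C\cup\{\infty\}$ and identify periodic orbits of $f$ with closed orbits of the flow. Counterclockwise rotation gives positive crossings and positive linking numbers. We write $\Delta_N$ for the positive half twist on the first $N$ strands of a braid.

Let $P\subset\C$ be a finite invariant set with at least two points, and put its braid in Thurston's canonical form \cite{Thu}. The piece adjacent to $\infty$ is the \df{outer piece}. It is the complement of at least two \df{holes}, each a point of $P$ or a disc containing several. The holes are permuted. Collapsing them to points gives the \df{outer braid}, which is pseudo-Anosov or is conjugate to a rigid rotation.

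\begin{thm}[\cite{AF,Hall,Bo1,Bo2}]
\label{thm_stable}
Let $Q$ be a finite union of nonsingular interior periodic orbits of a pseudo-Anosov piece of the canonical form. Then $f$ has a finite invariant set $Q'$ such that $P\cup Q'$ and $P\cup Q$ give isotopic closed braids.
\end{thm}

A universal flow remains universal when finitely many closed orbits are ignored, since it contains the split union of any number of copies of a given link. Hence \emph{a braid is universally forcing if its outer braid is pseudo-Anosov and the suspension of this pseudo-Anosov map is universal.}

\subsection{The twist coefficient}

Identify the universal cover of $\C-P$ with the hyperbolic plane $H$ and choose a cusp over $\infty$. Represent the braid by a compactly supported homeomorphism, and take the lift which is the identity near this cusp. The \df{(fractional Dehn) twist coefficient} $c$ is the translation number of this lift on the line $\partial H-\{\text{cusp}\}$, in units of the parabolic deck transformation \cite{Mal}.

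It depends only on the outer braid. A rotation has angle $2\pi c$, and a pseudo-Anosov map turns its prongs at $\infty$ at the mean rate of $c$ turns per unit time. In particular, if $c=0$ then each prong sweeps out a meridian disc of $A$.

\subsection{Transverse foliations}

\begin{thm}[\cite{LC,BCL}]
\label{thm_LC}
Let $x\in\C$ be a fixed point of $f$. After a homotopy of the isotopy, keeping its endpoints, there are a closed set $Y\ni x,\infty$ of points fixed throughout the isotopy and an oriented topological foliation $\F$ of $S^2-Y$ with the following property. Each trajectory in $S^2-Y$ is homotopic there, relative to its endpoints, to a path which crosses the leaves from left to right.
\end{thm}

Our orientation of the leaves is opposite to that of \cite{LC}. The homotopy changes no braid types. Let $\tilde f$ be the lift of $f$ to the universal cover of $S^2-Y$ obtained by lifting the isotopy. It commutes with the deck transformations, and it maps the closed right side of each lifted leaf into the open right side. Every orbit of $\tilde f$ therefore leaves every compact set.

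\section{Braids with twist coefficient zero}
\label{sec_helix}

\begin{thm}
\label{thm_zero}
The suspension of a pseudo-Anosov braid with $c=0$ is universal.
\end{thm}

The two helices in the proof play the role of the positive and negative ``ears'' of \cite{G}; compare also \cite{Col}.

\subsection{A normal form for links}

For a permutation $\pi$ of $\{1,\dots,M\}$ and a sign $\eta$, let $\rho_\pi^\eta$ be the braid inducing $\pi$ in which any two strands cross at most once and all crossings have sign $\eta$. The next lemma is in the spirit of \cite{DHR}.

\begin{lem}
\label{lem_normal}
Fix $\eta$. Every oriented link is the closure of a braid $\rho_\pi^\eta\Delta_N^{2j}$, for some $\pi$, some $N\le M$ and some $j\in\Z$.
\end{lem}
\begin{proof}
By taking mirror images we may assume $\eta=+$. Write the link as the closure of an $N$-braid $a_1\cdots a_q\Delta_N^{2k}$, where the $a_i$ are positive Artin generators. Divide $M=qN$ strands into $q$ consecutive blocks. Send block $i$ to block $i+1$ modulo $q$, performing $a_i$ inside it, and let the last block cross the others positively. This is a braid $\rho_\pi^+$.

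The blocks trace out an unknot with writhe $q-1$. So $\rho_\pi^+\Delta_N^{2j}$ has the same closure as $a_1\cdots a_q\Delta_N^{2(j+q-1)}$. Take $j=k-q+1$.
\end{proof}

\subsection{Closed orbits near the axis}

Let $\lambda$ be the dilatation, and rescale time so that the return time is $\ell=\log\lambda$. Choose a stable prong at $\infty$, and the unstable prongs next to it on its two sides. These two coincide if $\infty$ has only one prong. Since $c=0$, the three prongs sweep out open meridian discs $S$, $U_+$, $U_-$ of $A$, each meeting every fibre in a radius.

The sector between $S$ and $U_\pm$ has flat coordinates $(u,s,t)$, with $u,s>0$ and $t\in\R/\ell\Z$, in which the flow is
\[
(u,s,t)\mapsto(e^{\tau}u,\ e^{-\tau}s,\ t+\tau).
\]
Here $S=\{u=0\}$ and $U_\pm=\{s=0\}$. The coordinates are valid near $A$ and near compact parts of these two discs. We regard $A$ as the circle of directions at $\infty$. The two sectors then abut disjoint open arcs $A_\pm$ of $A$, which leave the centre of $S$ in opposite directions.

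Write $S(r)$ and $U_\pm(r)$ for the compact subdiscs $s\le r$ and $u\le r$.

\begin{lem}
\label{lem_touch}
After rescaling $u$ in each sector, $U_\pm(1)$ meets $S(1)$, and every common point lies on the boundary of both discs.
\end{lem}
\begin{proof}
For small $r$ the disc $U_\pm(r)$ misses $S(1)$, because their centres are distinct points of $A$. For large $r$ it meets $S(1)$, because prongs are dense. Rescale so that $r=1$ is the least radius at which they meet. If a common point had $s<1$, flowing it backwards slightly would give a common point with $u<1$.
\end{proof}

Choose $y_\pm\in U_\pm(1)\cap S(1)$, and let $t_\pm$ be its $t$-coordinate. Fix a small $\delta>0$ and then a much smaller $\epsilon>0$. By Lemma~\ref{lem_touch} the \df{boxes}
\[
Q_\pm=\{\,0<u,s\le e^{-\delta},\ us\le\epsilon\,\},
\]
one in each sector, are embedded and disjoint. A \df{passage} through $Q_\pm$ is an orbit segment which starts near $y_\mp$ in the fibre $t_\mp$, crosses $Q_\pm$ once, and ends near $y_\pm$ in the fibre $t_\pm$. Its duration is $T_\pm+n\ell$ for an integer $n$, where $T_\pm$ is a fixed representative of $t_\pm-t_\mp$. Call $n$ its \df{count}.

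\begin{lem}
\label{lem_orbits}
Let $\pi$ be a permutation of $\{1,\dots,M\}$, and let $n_1>\dots>n_M$ and $m_1>\dots>m_M$ be sufficiently large integers. There is a union $L$ of closed orbits made of $M$ passages through each box, as follows. The $i$th passage through $Q_+$ has count $n_i$. It is followed by the $i$th passage through $Q_-$, which has count $m_i$ and is followed by the $\pi(i)$th passage through $Q_+$.

In each box the passages lie on distinct annuli $us=\mathrm{const}$, and they are numbered from $A$ outwards.
\end{lem}
\begin{proof}
In the fibre through $y_\pm$, near that point, the coordinates $(u,s)$ of the sector $\pm$ and the coordinates $(u',s')$ of the other sector are related by
\[
u'=\alpha(u-1),\qquad s'=1+\beta s,
\]
with nonzero constants $\alpha,\beta$ depending on the sign. Consider a cyclic sequence of passages through alternate boxes, of durations $\tau_k$, ending at points $(u_k,s_k)$. They fit together when
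\[
\alpha(u_{k-1}-1)=e^{-\tau_k}u_k,\qquad s_k=e^{-\tau_k}(1+\beta s_{k-1}).
\]
For large $\tau_k$ these are two cyclic systems of affine contractions, the first read backwards and the second forwards. They have a unique solution, with $u_k=1+o(1)$ and $s_k=e^{-\tau_k}(1+o(1))$. So $us=e^{-\tau_k}(1+o(1))$ along the $k$th passage, which gives the last assertion.
\end{proof}

\subsection{Their link types}

We first remove the winding of $L$ about $A$. Keep the short pieces of $L$ which lie within time $2\delta$ of the ends of passages; call these the two \df{junctions}. Replace the rest of each passage by a \df{flat arc} with the same ends on the same annulus $us=\mathrm{const}$. This arc runs beside $S$ towards $A$ in the fibre $t_\mp+2\delta$. While $u/s$ is close to $1$ it moves through less than one turn to the fibre $t_\pm-2\delta$, and in that fibre it runs out beside $U_\pm$.

We take $t$ to be the same function of $u/s$ on all the flat arcs in a box, so they lie side by side on a band, in the order of their numbers. Call the resulting link $L_0$. When $M=1$ it is a knot $C$.

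\begin{lem}
\label{lem_unknot}
The knot $C$ is trivial.
\end{lem}
\begin{proof}
Push the middle of each flat arc onto $A_\pm$. Then $C$ consists of two arcs with common ends on $A$. One lies in the slab $|t-t_+|\le2\delta$ and the other in the slab $|t-t_-|\le2\delta$. Project each along the flow to the middle fibre of its slab. The image runs beside the radius of $U_\pm(1)$ ending at $y_\pm$, turns a right angle, and returns beside the radius of $S(1)$. These radii meet only at $y_\pm$, so the image is embedded.

If $y_+\neq y_-$ then $t_+\ne t_-$, since both points lie on $\partial S(1)$, and the slabs are disjoint. Each arc is isotopic in its slab to a properly embedded arc in a fibre. The fibres are discs, so $C$ is trivial.

If $y_+=y_-$, both arcs project to one disc. They run along opposite sides of each radius, so they can meet only near $y_+$. There they are two translates of a right angle, and cross at most once. So $C$ has a diagram with at most one crossing.
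\end{proof}

Put $J_i=\Delta_i^2\Delta_{i-1}^{-2}$, the braid in which strand $i$ encircles strands $1,\dots,i-1$. The $J_i$ commute, and $J_1\cdots J_N=\Delta_N^2$.

\begin{lem}
\label{lem_type}
After exchanging the names of the sectors if necessary, $L$ is the closure of
\[
\rho_\pi^\eta\ \Delta_M^{2e}\ \prod_{i=1}^M J_i^{\,n_i-m_i},
\]
where the sign $\eta$ and the integer $e$ do not depend on $\pi$ or on the counts.
\end{lem}
\begin{proof}
Consider a junction. In the fibre through $y_\pm$ use the coordinates $\xi=u'$ and $\zeta=s$. The strands pass through points $(\xi_i,\zeta_i)$ of the positive quadrant. The $\zeta_i$ are ordered by the numbers of the incoming passages, and the $\xi_i$ by those of the outgoing passages. If $y_+=y_-$, the two junctions occupy opposite quadrants and do not interfere.

Bend the two bands into the direction of the flow. The junction becomes the braid which moves points linearly from $(\mathrm{const},\zeta_i)$ to $(\xi_i,\zeta_i)$ and then to $(\xi_i,\mathrm{const})$. Project to the coordinate $\xi+\zeta$. Two strands cross only if the two orders disagree on them. They then cross exactly once, and the sign is the same for all such pairs.

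So the bands join without crossings at $y_+$, and they join by the braid $\rho_\pi^\eta$ at $y_-$. The bands close up to an annulus with core $C$, which does not depend on $\pi$ or on the counts, up to isotopy. By Lemma~\ref{lem_unknot}, $L_0$ is the closure of $\rho_\pi^\eta$ times a fixed power of $\Delta_M^2$.

Now restore the winding. On its annulus, a passage differs from the flat arc by a number of turns about $A$ equal to its count plus a constant. Concentrate these turns where $u/s$ is close to $1$. There the annuli are coaxial cylinders about $A_\pm$, so a turn of the $i$th passage inserts $J_i^{\pm1}$ in the band.

The passages through the two boxes turn about $A$ in the same sense, but they travel along $A$ in opposite directions. So the sign is positive in one box, which we name $Q_+$, and negative in the other. Slide the two insertions together through the junction at $y_+$. Their product is $\prod J_i^{n_i-m_i}$ times a fixed power of $\Delta_M^2$.
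\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_zero}]
Write a given link as in Lemma~\ref{lem_normal}. Choose $n_1>\dots>n_M$ large, with gaps greater than $|j|$. Put $m_i=n_i+e-j$ for $i\le N$ and $m_i=n_i+e$ for $i>N$. The $m_i$ are decreasing, and the braid in Lemma~\ref{lem_type} is $\rho_\pi^\eta\Delta_N^{2j}$.
\end{proof}

\section{Rotation in both directions}
\label{sec_walks}

\begin{thm}
\label{thm_both}
Suppose that $f$ has finitely many fixed points, that its recurrent points are dense, and that only countably many of its orbits in $S^2$ converge in both time directions. Let $x\in\C$ be a fixed point, and assume one of the following.
\begin{enumerate}
\item[(i)] Two closed orbits link $x$ with opposite signs.
\item[(ii)] A closed orbit $O$ of period at least two has $\lk(x,O)=0$, and no arc from $x$ to $\infty$ is properly homotopic to its image in $\C-(x\cup O)$.
\end{enumerate}
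Then the suspension of $f$ is universal.
\end{thm}

The hypotheses in the first sentence hold for every pseudo-Anosov map. The proof takes up this section. We shall find a finite invariant set whose outer braid is pseudo-Anosov with $c=0$.

\subsection{A track dual to the foliation}

Apply Theorem~\ref{thm_LC} at $x$. The set $Y$ is finite. No leaf or chain of consecutive leaves forms a loop, since a recurrent point nearby would cross that loop repeatedly in one direction. By Poincar\'e--Bendixson theory, each leaf runs from one point of $Y$ to another, and a Hausdorff limit of leaves from $p$ to $q$ is a chain of leaves from $p$ to $q$. In the language of \cite{LC}, $\F$ is gradient-like.

If $Y=\{x,\infty\}$, all leaves run the same way, and all other closed orbits link $x$ with the same nonzero sign. This is excluded by (i) and by (ii). So $S^2-Y$ is a hyperbolic surface.

The leaves are disjoint, so they fall into finitely many proper homotopy classes. Choose one leaf in each class. These are the edges of a directed graph $G\subset S^2$ with vertex set $Y$.

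\begin{lem}
\label{lem_faces}
The graph $G$ is connected. Each face has a side $e$ such that the remaining sides form a directed path from the tail of $e$ to its head.
\end{lem}
\begin{proof}
For each component of $G$, its vertices together with all the leaves ending at them form a closed set. These sets partition the sphere, so there is only one.

Lift a face to an ideal polygon. It has at least three sides. Every leaf in the closed polygon has the same ends as some lifted edge of $G$, and this edge must be a side. Sort the points of the polygon according to this side. The polygon is connected, so some class is not closed. Thus leaves parallel to a side $e$ converge to a chain containing a leaf parallel to another side. This chain runs from the tail of $e$ to its head parallel to sides other than $e$, and so it uses all of them.
\end{proof}

Let $\T$ be the dual graph, with each edge directed from the left of the corresponding leaf to its right. By the lemma, each vertex of $\T$ has only one incoming edge or only one outgoing edge. A \df{walk} is a directed edge path in $\T$, and a \df{circuit} is a closed walk with no repeated vertex. We use three facts.
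\begin{enumerate}
\item[(T1)] Two walks through a vertex share an edge at that vertex. So a closed walk with no repeated edge is a circuit.
\item[(T2)] A circuit divides $Y$ into an \df{inside} and an \df{outside}, the latter containing $\infty$. Each is connected in $G$, by planar duality.
\item[(T3)] The edges of $G$ crossed by a circuit all point inwards if it is counterclockwise (\df{positive}), and outwards if it is clockwise (\df{negative}).
\end{enumerate}

For a closed walk $\Gamma$, let $w_\Gamma(p)$ be its winding number about $p\in Y$, with $w_\Gamma(\infty)=0$. An edge of $G$ from $p$ to $q$ is crossed exactly $w_\Gamma(q)-w_\Gamma(p)$ times. A \df{plateau} of $\Gamma$ is a component of the graph obtained from $G$ by deleting the crossed edges. The plateau containing $\infty$ is denoted $\Pi(\Gamma)$.

\begin{dfn}
The closed walk $\Gamma$ \df{rises} if some crossed edge points out of $\Pi(\Gamma)$. It \df{falls} if some crossed edge points into $\Pi(\Gamma)$.
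\end{dfn}

Since $G$ is connected, every closed walk does at least one of these. A positive circuit only rises, and a negative circuit only falls. We are looking for a closed orbit which does both.

\subsection{Walks of orbits}

The edges of $G$ crossed in succession by the transverse trajectory of a point of $S^2-Y$ determine its walk, which may be finite or infinite. A finite walk is \df{admissible} if it is part of the walk of some point. The set of such points is open: the condition is that a lifted orbit pass from strictly left of the first lifted leaf to strictly right of the last.

A closed orbit $O$ not in $Y$ has a closed walk $\Gamma$, with $w_\Gamma(p)=\lk(p,O)$. Let $\tilde e$ lift an edge $e$ of $G$. If $O$ does not cross $e$, the strip between $\tilde e$ and $\tilde f(\tilde e)$ contains no lift of a point of $O$. In that case $e$ is properly homotopic to $f(e)$ in $S^2-(Y\cup O)$.

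A closed walk is \df{realized} if repeating it indefinitely gives the walk of a periodic point. Two walks $\alpha\omega\beta$ and $\alpha'\omega\beta'$ \df{cross along} $\omega$ if the second joins the first from one side at the start of $\omega$, and leaves it to the other side at the end of $\omega$. The corresponding transverse paths then have an $\F$-transverse intersection in the sense of Le Calvez and Tal. Their results specialize as follows.

\begin{thm}[{\cite[Proposition 20]{LT1}, \cite[Theorem M]{LT2}}]\
\begin{enumerate}
\item[(F1)] If admissible walks $\alpha\omega\beta$ and $\alpha'\omega\beta'$ cross along $\omega$, then $\alpha\omega\beta'$ is admissible.
\item[(F2)] If two subwalks of an admissible walk cross along $\omega$, then the closed walk leading from the first occurrence of $\omega$ to the second is realized.
\end{enumerate}
\end{thm}

In case (ii) the next lemma is close to the theorem of Boyland, Guaschi and Hall \cite{BGH} on rotation intervals.

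\begin{lem}
\label{lem_circuits}
Some negative circuit and some positive circuit are admissible.
\end{lem}
\begin{proof}
By symmetry we treat only the negative circuit. Let $\Gamma$ be the closed walk of $O$ in case (ii), and that of an orbit linking $x$ negatively in case (i). There is a plateau $R\neq\Pi(\Gamma)$ on which $w_\Gamma$ is minimal. This is clear if $w_\Gamma$ takes a negative value. Otherwise we are in case (ii), and we take the plateau of $x$. If this contained $\infty$, a path in it from $x$ to $\infty$ would be an arc homotopic to its image.

The edges used by $\Gamma$ form a connected subgraph of $\T$, whose complementary discs correspond to the plateaux. All crossed edges of $G$ at $R$ point out of $R$. So the boundary of the disc containing $R$ is a closed walk with no repeated edge, and hence a negative circuit $\sigma$. The walk $\Gamma$ uses every edge of $\sigma$ and never goes inside it.

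We claim that for every walk $\omega$ along $\sigma$ there are arbitrarily long subwalks $\beta$ of the repeated $\Gamma$ with $\omega\beta$ admissible. This is true when $\omega$ is a single edge. Suppose it holds for $\omega$, and let $e$ be the next edge of $\sigma$. If $\beta$ begins with $e$, there is nothing to do. If not, $\beta$ leaves $\sigma$ to the outside. Take a subwalk $\alpha'e\beta'$ of the repeated $\Gamma$, with $\alpha'$ and $\beta'$ long. Either $\alpha'$ ends with $\omega$, or it joins $\omega$ from outside $\sigma$, in which case $\alpha'e\beta'$ crosses $\omega\beta$. In both cases $\omega e\beta'$ is admissible, in the second by (F1). The claim follows, and with it the lemma.
\end{proof}

\begin{lem}
\label{lem_mixed}
Some realized closed walk contains both a negative and a positive circuit as subwalks.
\end{lem}
\begin{proof}
Let $W_-$ and $W_+$ be the sets of points whose walks contain a negative and a positive circuit respectively. They are open and nonempty. A point of $S^2-Y$ in neither set has a walk with no repeated vertex, hence a finite walk. In each time direction its lifted orbit eventually stays in one ideal polygon and leaves every compact set. So its orbit accumulates only on $Y$, and therefore converges in both directions.

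The complement of $W_-\cup W_+$ in $S^2$ is thus countable. So $W_-\cup W_+$ is connected, and $W_-\cap W_+\ne\emptyset$. Choose a recurrent point in this open set. Its walk contains a negative circuit $\sigma$ and a positive circuit $\tau$, and each finite subwalk recurs at arbitrarily late times.

Take a maximal run along $\sigma$ which makes at least one full turn and lies between two occurrences of $\tau$. If it arrives from and leaves to the same side of $\sigma$, it crosses a copy of itself shifted by one turn. If it leaves to the other side, the walk must later traverse $\sigma$ in the opposite direction, and this traversal crosses the run. In either case, by recurrence, we may take the second of the two crossing subwalks so late that $\sigma$ and $\tau$ both occur in between. Apply (F2).
\end{proof}

\subsection{An orbit which rises and falls}

We now delete circuits one at a time. The point is that a single deletion cannot take a walk which only rises to one which only falls.

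\begin{lem}
\label{lem_delete}
Let $\Gamma=\tau\Gamma'$, where $\tau$ is a circuit and $\Gamma'$ is a nonempty closed walk. If $\Gamma$ does not fall, then $\Gamma'$ rises.
\end{lem}
\begin{proof}
Suppose that $\Gamma'$ does not rise. Every edge at $\Pi(\Gamma)$ crossed by $\Gamma$ points out of $\Pi(\Gamma)$, and $\Pi(\Gamma)\subset\Pi(\Gamma')$. So none of these edges is crossed by $\Gamma'$, and all are crossed by $\tau$. By (T2), the vertices of $\Pi(\Gamma)$ are exactly the outside of $\tau$. Hence $\Gamma'$ crosses no edge which $\tau$ crosses. This contradicts (T1).
\end{proof}

\begin{prop}
\label{prop_risefall}
Some realized closed walk both rises and falls.
\end{prop}
\begin{proof}
The walk of Lemma~\ref{lem_mixed} rises or falls; by symmetry assume that it rises. Let $\Gamma$ be a shortest realized closed walk which rises and contains a negative circuit $\sigma$. Suppose that $\Gamma$ does not fall.

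By minimality $\Gamma$ is not a proper power. It is not a circuit, since $\sigma$ does not rise. In particular it does not simply encircle a point of $Y$. So it is homotopic to a primitive closed geodesic for a complete hyperbolic metric of finite area on $S^2-Y$. Straighten the edges of $G$, and then move them slightly off the double points of this geodesic. The geodesic crosses them in the order given by $\Gamma$.

Write $\Gamma=\sigma\gamma$. By (T1), $\sigma$ and $\gamma$ either begin by crossing the same edge of $G$ or end by doing so. Call this edge $e$, and cut the geodesic at these two crossings. Consider the arc corresponding to $\gamma$.

{\em Case 1: the arc is not embedded.} It contains an embedded loop. This loop crosses edges of $G$ only from left to right, so it crosses each at most once and gives a circuit $\tau$. Cyclically $\Gamma=\tau\Gamma'$, where $\Gamma'$ still contains $\sigma$. The two lifts of the geodesic through a lift of the double point have linked endpoints. Their walks therefore cross, and $\Gamma'$ is realized by (F2). It rises by Lemma~\ref{lem_delete}. This contradicts minimality.

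{\em Case 2: the arc is embedded.} It always crosses $e$ in the same direction. As in the Poincar\'e--Bendixson theorem, its successive intersections with $e$ are monotone along $e$. Cut it at these points and close up the pieces along $e$. After a small perturbation we obtain disjoint simple closed curves. They give circuits $\gamma_1,\dots,\gamma_k$, each crossing $e$.

Let $p$ be the tail of $e$. By (T3), $p$ is inside $\sigma$ and outside every positive $\gamma_i$. The positive $\gamma_i$ are nested, since all of them surround the head of $e$. Apply (T2) to the outermost one, if there is one. We obtain a path in $G$ from $\infty$ to $p$ which crosses no positive $\gamma_i$. This path does cross $\sigma$. Its first edge crossed by $\Gamma$ is therefore crossed by a negative circuit, which the path approaches from outside. By (T3) this edge points into $\Pi(\Gamma)$. So $\Gamma$ falls, a contradiction.
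\end{proof}

\subsection{Vanishing of the twist coefficient}

\begin{proof}[Proof of Theorem~\ref{thm_both}]
Let $O'$ be a closed orbit whose walk $\Gamma$ rises and falls, and put $P=(Y-\infty)\cup O'$. Let $H$ be the universal cover of $\C-P$. It covers the universal cover of $S^2-Y$ with the lifts of $O'$ removed. Choose a cusp of $H$ over $\infty$, and let $F$ be the lift of $\tilde f$ which fixes it.

An edge of $G$ not crossed by $O'$ is homotopic to its image across a strip free of lifts of $O'$. So if $F$ fixes one end of a lift of such an edge, it fixes the other. Hence $F$ fixes a cusp over each vertex of $\Pi(\Gamma)$.

Now take a crossed edge at $\Pi(\Gamma)$, push it slightly off $O'$ if necessary, and lift it to $H$ with one end at such a fixed cusp. Its image under $F$ is disjoint from it and lies on its right. The other end is moved, because the strip between $\tilde e$ and $\tilde f(\tilde e)$ now contains a lift of a point of $O'$. Seen from the fixed cusp, this end moves to the right if the edge points out of $\Pi(\Gamma)$, and to the left if it points in. Both kinds of edge exist. Therefore:
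\begin{quote}
$(*)$ $F$ moves points clockwise in one component of $\partial H-\mathrm{Fix}(F)$ and counterclockwise in another.
\end{quote}

Represent the braid of $P$ by a homeomorphism $g$ supported in a disc $B$ containing as few points of $P$ as possible. The braid of $Y-\infty$ is trivial. So the lift of $g$ which is the identity near the chosen cusp acts on $\partial H$ as $F$ does. By $(*)$ the braid is not trivial, and $B$ contains at least two points. Let $c$ be the twist coefficient of the braid of $P\cap B$.

The lift of $g$ is the identity on a component of the preimage of $\C-B$, and so it fixes the limit set of that component. Each complementary interval lies behind a lift of $\partial B$, and $F$ acts on it with translation number $c$. If $c\neq0$, then $F$ moves all points of all these intervals in the same direction, contrary to $(*)$. So $c=0$.

If the outer braid of $P\cap B$ were a rotation, its angle would be zero, and $g$ could be supported in the holes. One hole would contain all of $O'$. The others would carry sub-braids of $Y-\infty$, which are trivial. This contradicts the choice of $B$. So the outer braid is pseudo-Anosov with $c=0$, and Theorems~\ref{thm_zero} and~\ref{thm_stable} finish the proof.
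\end{proof}

\section{The Main Theorems}
\label{sec_main}

\subsection{Main Theorem (a)}

The braid is a single cycle, so its holes are permuted cyclically. A rotation with $c=0$ would fix every hole, and there are at least two. So the outer braid is pseudo-Anosov. Apply Theorems~\ref{thm_zero} and~\ref{thm_stable}. \qed

\subsection{Main Theorem (b)}

Take $P=x\cup O$. The hole containing $x$ is invariant. If it met $O$ it would contain all of $P$, so it is the point $x$. The outer braid therefore consists of $x$ and one cycle, which still has linking number zero with $x$.

If it were a rotation, its angle would be zero and $x\cup O$ would be split. So it is pseudo-Anosov. In particular it has at least three strands and fixes no essential arc up to homotopy. Apply Theorem~\ref{thm_both}(ii) to the pseudo-Anosov map, and then Theorem~\ref{thm_stable}. \qed

\subsection{Main Theorem (c)}

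Take $P=x\cup O_+\cup O_-$. The hole containing $x$ is invariant and cannot contain both $O_+$ and $O_-$. If it contained $O_\pm$, that orbit would be homologous to $n_\pm x$ in the complement of $O_\mp$. This would give $\lk(O_+,O_-)=n_\pm l_\mp$. So the hole is the point $x$.

The outer braid thus has cycles linking $x$ with opposite signs. It cannot be a rotation, so it is pseudo-Anosov. Apply Theorem~\ref{thm_both}(i) and Theorem~\ref{thm_stable}. \qed

\subsection{Corollary A}

We begin with a criterion which needs no powers.

\begin{prop}
\label{prop_fixed}
Let $\varphi$ be the pseudo-Anosov map of a braid. Suppose that some fixed point of $\varphi$ links some closed orbit positively, and that some fixed point, possibly a different one, links some closed orbit negatively. Then the braid is universally forcing.
\end{prop}
\begin{proof}
If $c=0$, use Theorem~\ref{thm_zero}. Otherwise assume by symmetry that $c>0$, and let $x$ be the second fixed point. For arbitrarily large $k$ there is a closed orbit which follows a fixed homoclinic orbit of $\infty$ once and spends $k$ further steps near $\infty$. Its linking number with $x$ is $ck+O(1)$, which is eventually positive. Apply Theorem~\ref{thm_both}(i).
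\end{proof}

Clearly (2) implies (1) in Corollary A.

\begin{proof}[Proof that (1) implies (3)]
We use a standard property of second-order equations; compare \cite{GVV}. Suppose that $b$, and hence $b^m$, is conjugate to a negative braid. Draw its strands as graphs $q=q_i(t)$ with transverse crossings. The curves $(q_i,\dot q_i)$ are disjoint. So they are orbits of a system $\dot q=p$, $\dot p=h(t,q,p)$, with $h$ periodic in $t$ and compactly supported in $(q,p)$.

All crossings between solutions of this system, projected to the $(t,q)$-plane, are negative. So this flow contains the closure of $b^m$, and any two of its closed orbits with linking number zero have no crossings with each other. It therefore omits the Whitehead link. The positive case is the mirror image.
\end{proof}

\begin{proof}[Proof that (3) implies (2)]
Let $\varphi$ be the pseudo-Anosov map of $b$. Using only that $b$ is not conjugate to a positive braid, we show that for all large $m$ some fixed point of $\varphi^m$ links some closed orbit negatively. The mirror argument and Proposition~\ref{prop_fixed} then finish the proof.

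{\em Step 1.} Write $a\preceq a'$ if $a^{-1}a'$ is a positive braid. This is Garside's left-invariant lattice order. Let $\Delta$ be the half twist, and let $\inf(a)$ be the largest $k$ with $\Delta^k\preceq a$. We claim that $\inf(b^m)$ is not bounded below; this is well known, compare \cite{LL}. Otherwise the meets $a_j=1\wedge b\wedge\dots\wedge b^j$ decrease and are bounded below. By exponent sums they stabilize at some $a$. Then $a=1\wedge ba\preceq ba$, so $a^{-1}ba$ is positive, a contradiction.

{\em Step 2.} Choose the complex coordinate so that the invariant foliations are those of a rational quadratic differential. For a tangent vector $v$ at a nonsingular point $z$, let $r_m(z,v)$ be the total angle through which $v$ turns in time $m$. This is the limit of the angle swept out by the chord joining the trajectories of $z$ and $z+\varepsilon v$. It is additive along orbits, and changing $v$ changes it by less than $\pi$.

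We claim that $r_m$ is not bounded below. Conjugating by a fixed compactly supported diffeomorphism changes $r_m$ by a bounded amount, so for this step we put the punctures on the real axis. Let $E$ be the real segment which comes from the far left and passes through all of them. By a theorem of Wiest \cite[Theorem 2.1]{W}, $\inf(b^m)$ is the smallest winding label in the reduced curve diagram $b^m(E)$. The label of a point counts the signed half turns made by the tangent since the start of the curve.

Take a smooth arc very close to $E$ which avoids the singular points. Its image under $\varphi^m$ represents $b^m(E)$, after small adjustments at the punctures. Remove its bigons with the vertical lines which separate consecutive punctures. This does not change the winding of the tangent at the intersections which survive. In the reduced diagram the tangent turns by a bounded amount between consecutive intersections. So $r_m$ takes a value at most $\pi\inf(b^m)+\mathrm{const}$, and the claim follows from Step~1.

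{\em Step 3.} Take $v$ in the unstable direction, and choose a Markov partition. On the interior of each rectangle the unstable line field has a bounded continuous angle function $\theta$. Then $r_1-(\theta\circ\varphi-\theta)$ is a multiple of $\pi$ which depends only on the transition. This assigns weights to the edges of the transition graph. Up to a bounded error $r_m$ is the weight of a path, and for closed paths there is no error.

By Step~2 some closed path has negative weight. The transition graph is strongly connected and aperiodic. So for all large $m$ there is a closed path of length $m$ and negative weight. We may choose it not to code any of the finitely many periodic orbits on the boundaries of the rectangles.

It gives a nonsingular fixed point $x$ of $\varphi^m$ whose unstable direction turns through an angle $r<0$ in each period. Consider closed orbits of $\varphi^m$ which follow a fixed homoclinic orbit of $x$ once and spend $k$ further steps near $x$. They link $x$ a total of $kr/2\pi+O(1)$ times, which is negative for large $k$.
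\end{proof}

\subsection{Corollary B}

Collapse the inner boundary circle to a point $x$ and the outer one to $\infty$. Recurrent points are dense because $f$ preserves area. By the Poincar\'e--Birkhoff theorem \cite{Fr}, there are interior periodic orbits with rotation numbers of both signs. These link $x$ with opposite signs, so Theorem~\ref{thm_both}(i) applies.

For the last assertion we use Robinson's generic properties \cite{Rob} and Moser's invariant curve theorem. For a generic $f$ the fixed points are finite in number, and each is hyperbolic or is surrounded by arbitrarily small invariant circles. The boundary maps have periodic points, all of them hyperbolic. Stable and unstable manifolds meet transversally in the interior.

An interior orbit which tends to a boundary circle then lies on the stable manifold of a periodic orbit in that circle. So the non-constant orbits in question are transverse intersections of finitely many stable and unstable manifolds, and there are only countably many. \qed

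\medskip
Some such hypothesis is needed. A short-time map of the pendulum, on an invariant annulus containing its separatrices, satisfies all the other conditions. It has zero entropy, so it has no hyperbolic knot as a closed orbit.

\section{Concluding remarks}
\label{sec_conc}

\subsection{Seifert fibrations}

The question of Ghrist and Kin \cite{GK} concerns fibrations by Seifert surfaces, and we have not decided it. However, \S\ref{sec_helix} uses the fact that the fibre is a disc only in Lemma~\ref{lem_unknot}. Suppose that a fibred link of pseudo-Anosov type has twist coefficient zero along one component. The same construction gives a knot $C$ made of two arcs, each lying near a fibre. If $C$ is trivial, the link is universally fibred.

\subsection{Orbits of higher period}

Parts (b) and (c) of the Main Theorem require an orbit of period one, and this is why Corollary A involves powers. An orbit of period one is unknotted, and we expect that only this matters.

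\begin{conj}
A pseudo-Anosov braid is universally forcing if and only if its suspension contains both the positive and the negative Hopf link.
\end{conj}

One can also ask for a criterion which refers to a single knot type, and not to a braid.

\begin{question}
Is every transverse flow with a figure-eight knot as a closed orbit universal?
\end{question}

By Main Theorem (a), the answer is yes when the orbit is the standard closed $3$-braid $(\sigma_1\sigma_2^{-1})^2$.

\end{document}
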